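\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathsf S}
\newcommand{\SolE}{\mathcal Sol^{\mathrm E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
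\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Fields and rings of definition of hypergeometric equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all subfields of $\C$ over which the enhanced solutions of a hypergeometric $\cD$-module in one variable are defined. The parameters are arbitrary complex numbers, and the module may be reducible. The answer depends on the order in which congruent parameters interlace, and it rests on a classification of these modules up to isomorphism. We also settle the question for irreducible hypergeometric modules on tori of any dimension, and we find the integrally closed rings over which the Stokes matrices are defined.
\end{abstract}

\section{Introduction}

This paper is about the coefficients needed to describe the solutions of a hypergeometric equation topologically. For $\alpha\in\C^n$ and $\beta\in\C^m$, put $\theta=q\partial_q$ and
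\[
\cH(\alpha;\beta)=\cD_{\Gm}/\cD_{\Gm}\big(P(\theta)-qQ(\theta)\big),\qquad
P=\prod_{i=1}^n(\theta-\alpha_i),\quad Q=\prod_{j=1}^m(\theta-\beta_j).
\]
We also write $\chi_\alpha(z)=\prod_i(z-e^{2\pi i\alpha_i})$ and $\chi_\beta(z)=\prod_j(z-e^{2\pi i\beta_j})$. In the irreducible regular case, Levelt's theorem expresses the monodromy through the coefficients of these two polynomials (see \cite{BH}), and real structures were studied by Fedorov \cite{Fe}. Barco, Hien, Hohl and Sevenheck \cite{BHHS} included the confluent case by working with the enhanced solutions $\SolE$ of D'Agnolo--Kashiwara \cite{DK16}. They assume that the parameters lie in $[0,1)$, that the module is irreducible, and that the roots of $\chi_\alpha\chi_\beta$ lie in a finite Galois extension of a field $K\subset\C$. They prove that $\SolE(\cH(\alpha;\beta))$ is defined over $K$ if the Galois group permutes the roots of $\chi_\alpha$ and those of $\chi_\beta$, and they deduce that the Stokes matrices can be written over $K$. Hohl \cite{Ho} extended the descent formalism, and the deduction about Stokes matrices, to more general objects. Stokes matrices for generic parameters were computed by Duval--Mitschi \cite{DM} and Hien \cite{Hi}. Sabbah \cite{Sa} obtained a weak form of integrality over cyclotomic rings for all quasi-unipotent irreducible rigid connections on the line.

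We go beyond these results in three respects.
\begin{enumerate}
\item We give a necessary and sufficient criterion, valid for all complex parameters and all subfields of $\C$. The main new case is the reducible one. There $\chi_\alpha$ and $\chi_\beta$ no longer decide the question, and shifting one parameter by an integer can change the answer.
\item For irreducible modules, we allow any number of variables.
\item For Stokes matrices, we replace fields by rings.
\end{enumerate}

The text is arranged as follows. Section~\ref{sec:Betti} collects what we need on extension of scalars for enhanced ind-sheaves. In Section~\ref{sec:words} we classify the modules $\cH(\alpha;\beta)$ and prove the main theorem. Section~\ref{sec:appl} contains examples and the case of several variables, and Section~\ref{sec:Stokes} deals with Stokes matrices.

To state the main theorem, fix $\lambda\in\C^\times$. The parameters $\gamma$ among the $\alpha_i$ and $\beta_j$ with $e^{2\pi i\gamma}=\lambda$ differ by integers. List them, with multiplicity, by increasing real part, putting the $\alpha_i$ first in case of a tie. Writing $a$ for each $\alpha_i$ and $b$ for each $\beta_j$ gives a word $w_\lambda$. A \emph{reduction step} on a word replaces a block of consecutive letters by the rule
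\[
a^kb^ka^k\longrightarrow a^k\qquad\text{or}\qquad b^ka^kb^k\longrightarrow b^k\qquad(k\ge1)
\]
and records the number $k$. Perform such steps until the word is \emph{reduced}, that is, until none is possible. The \emph{type} of the original word is the pair consisting of this reduced word and the multiset of recorded numbers. We shall see that it does not depend on the choice of steps. Let $K(\alpha;\beta)\subset\C$ be the field generated by the coefficients of the polynomials
\[
\chi_\tau(z)=\prod_{\lambda:\ w_\lambda\text{ has type }\tau}(z-\lambda),
\]
where $\tau$ runs through the types of nonempty words.

\begin{theorem}\label{thm:main}
Let $n,m\ge0$, $\alpha\in\C^n$ and $\beta\in\C^m$ be arbitrary.
\begin{enumerate}
\item A module $\cH(\alpha';\beta')$, with words $w'_\lambda$, is isomorphic to $\cH(\alpha;\beta)$ if and only if $w_\lambda$ and $w'_\lambda$ have the same type for every $\lambda\in\C^\times$.
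\item The enhanced ind-sheaf $\SolE(\cH(\alpha;\beta))$ is defined over a subfield $K\subset\C$ if and only if $K\supset K(\alpha;\beta)$. The object over $K$ can then be chosen $\R$-constructible, and this determines it up to isomorphism.
\end{enumerate}
\end{theorem}

For irreducible modules the condition in (2) becomes $\chi_\alpha,\chi_\beta\in K[z]$ (Corollary~\ref{cor:irr}), so the criterion of \cite{BHHS} and its converse are special cases. Theorem~\ref{thm:multi} is the corresponding statement for the irreducible hypergeometric modules of Loeser--Sabbah on $\Gm^r$. Our result on rings is the following; Definition~\ref{def:ring} makes its wording precise.

\begin{theorem}\label{thm:ring}
Let $n>m$, and let $R\subset\C$ be a subring with fraction field $K$. Assume that $R$ is integrally closed or that $\cH(\alpha;\beta)$ is irreducible. Then the monodromy and Stokes data of $\cH(\alpha;\beta)$ are defined over $R$ if and only if
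\[
K(\alpha;\beta)\subset K,\qquad \chi_\alpha,\chi_\beta\in R[z],\qquad \chi_\alpha(0),\chi_\beta(0)\in R^\times .
\]
\end{theorem}

Thus, for rational parameters, the Stokes matrices can always be written over the ring of integers of $K(\alpha;\beta)$. The criterion can fail if both assumptions are dropped (Remark~\ref{rem:normal}). We give no criterion in that situation, nor for reducible systems in several variables.

Several ideas below have earlier sources. In the irreducible case, Theorem~\ref{thm:main}(1) and the convolution formula of Lemma~\ref{lem:conv} are due to Katz \cite[Chapters 3 and 5]{Ka}. Qin--Xu \cite[Proposition 2.4.6]{QX} treat convolutions for resonant parameters that lie far apart. The local invariant in Proposition~\ref{prop:class} is that of Herrad\'on Cueto \cite{HC}. The reduction of words is the rainflow counting procedure of fatigue analysis \cite{ME}, and the graded module attached to a word is the persistence module of a lattice path. Realizing the Galois action by permutations of torus coordinates is the idea of \cite{BHHS}.

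\section{Betti structures and enhanced ind-sheaves}\label{sec:Betti}

Let $X$ be a smooth complex algebraic variety of dimension $d_X$, and let $X_\infty$ be the bordered space given by a smooth completion. For a field $k$, we write $\mathrm E(k)=\mathrm E^{\mathrm b}_{\R\text{-c}}(\mathrm Ik_{X_\infty})$ for the category of $\R$-constructible enhanced ind-sheaves. An embedding of fields $\iota\colon K\to\C$ gives a functor $\Phi_\iota$ of extension of scalars. Following \cite[Definition 2.5]{BHHS}, we say that $\SolE(M)$ is \emph{defined over} $K\subset\C$ if it is isomorphic to $\Phi_\iota H$, where $\iota$ is the inclusion and $H$ is any enhanced ind-sheaf over $K$. We use the following known facts.

\begin{itemize}
\item[(A)] The functor $\SolE\colon \mathrm D^{\mathrm b}_{\mathrm{hol}}(\cD_X)^{\mathrm{op}}\to\mathrm E(\C)$ is fully faithful. Up to shifts, it transforms $f_+$, $f^+$, $\otimes$ and duality $\mathbb D$ into $\mathrm Ef_{!!}$, $\mathrm Ef^{-1}$, $\overset{+}{\otimes}$ and enhanced duality. For $\cR$ regular holonomic and $f\in\cO(X)$, one has $\SolE(\cR\otimes\cE^f)\cong\pi^{-1}\mathcal Sol(\cR)\otimes\mathbb E^{\re f}$, and $\mathbb E^{\re f}$ is defined over $\Q$. See \cite{DK16,Ito} and \cite[\S2.3]{BHHS}.
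\item[(B)] These four operations preserve $\R$-constructibility, and on $\R$-constructible objects they commute with $\Phi_\iota$. See \cite{DK19} and \cite[Lemma 2.9]{BHHS}.
\item[(C)] The functors $\SolE[d_X]$ and $\Phi_\iota$ are exact for the middle perversity generalized t-structure on $\mathrm E(k)$. See \cite{DK19} and \cite[Proposition 2.10]{BHHS}. Hence they are exact for the associated ordinary t-structure $({}^{1/2}\mathrm E^{\le0},{}^{1/2}\mathrm E^{>-1})$, whose heart is abelian.
\end{itemize}

We call $H\in\mathrm E(K)$ an \emph{$\iota$-form} of $M$ if $\Phi_\iota H\cong\SolE(M)$, and a \emph{$K$-form} if $\iota$ is an inclusion. For $\sigma\in\Aut(\C)$, we write $M^\sigma\cong M'$ if $\SolE(M)$ is a $\sigma$-form of $M'$. By (A), this determines $M'$ up to isomorphism. By (A) and (B), the existence of a $K$-form is preserved by $f_+$, $f^+$, $\otimes$ and $\mathbb D$, and so is the relation $M^\sigma\cong M'$. We shall also use that the fixed field of $\Aut(\C/K)$ is $K$, for every subfield $K\subset\C$.

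\begin{lemma}\label{lem:forms}
Let $M$ and $N$ be holonomic $\cD_X$-modules.
\begin{enumerate}
\item For $H,H'\in\mathrm E(K)$, one has $\C\otimes_K\Hom(H,H')\cong\Hom(\Phi_\iota H,\Phi_\iota H')$.
\item If $\SolE(M)$ is defined over $K$, then $M^\sigma\cong M$ for all $\sigma\in\Aut(\C/K)$.
\item Any two $K$-forms of $M$ are isomorphic.
\item Let $H_M$ and $H_N$ be $\iota$-forms of $M$ and $N$. Let $g\colon H_N\to H_M$ and $f\colon M\to N$ satisfy $\Phi_\iota g=\SolE(f)$. Then $\im f$ has an $\iota$-form. If moreover $\iota=\sigma\in\Aut(\C)$ and $g=\SolE(f_0)$ for a morphism $f_0$ of holonomic modules, then $(\im f_0)^\sigma\cong\im f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Proposition 4.7.9]{DK16}, the group $\Hom(H,H')$ is a filtered colimit of groups of morphisms between $\R$-constructible complexes of sheaves on a compact manifold. It suffices to treat these (compare \cite[Lemmas 2.6 and 2.7]{BHHS}). Choose a finite triangulation adapted to both complexes. By d\'evissage, we may take the first to be a shift of $K_U$ with $U$ an open star. Both sides then compute a stalk of the second.

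(2) We have $\Phi_\sigma\Phi_\iota\cong\Phi_{\sigma\iota}=\Phi_\iota$.

(3) For $K$-forms $H$ and $H'$, part (1) identifies $\C\otimes_K\Hom(H,H')$ with the finite-dimensional algebra $\mathrm{End}(M)$. Its invertible elements form a nonempty Zariski open set, which contains some $g\in\Hom(H,H')$ because $K$ is infinite. The equations $g'g=1$ and $gg'=1$ are $K$-linear in $g'$ and solvable over $\C$, hence over $K$.

(4) Take the image of ${}^pH^0(g[d_X])$ in the abelian heart of (C), and shift it by $-d_X$. Exact functors preserve images, which gives both assertions.
\end{proof}

\section{Hypergeometric $\cD$-modules and words}\label{sec:words}

We identify modules on a torus with their global sections. Thus $\cD=\C[\theta]\langle q^{\pm1}\rangle$ with $\theta q=q(\theta+1)$. If $e_k$ is the class of $q^{-k}$, then $\cH(\alpha;\beta)$ is the $\C[\theta]$-module with generators $e_k$ and relations
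\begin{equation}\label{eq:rel}
P(\theta+k)\,e_k=Q(\theta+k-1)\,e_{k-1}\qquad(k\in\Z).
\end{equation}
For $n=m=0$ it is the delta module $\delta_1$. For $\lambda=e^{2\pi i\gamma}$, the Kummer module $\cK_{\lambda,k}=\cD/\cD(\theta-\gamma)^k$ depends, up to isomorphism, only on $\lambda$ and $k$.

We need two operations, defined on any torus $\Gm^r$. The first is the convolution $M*N=\mu_+(M\boxtimes N)$, where $\mu$ is the group law. The relative de Rham complex of $\mu$ is the Koszul complex of the operators $\theta_j\otimes1-1\otimes\theta_j$. Hence
\begin{equation}\label{eq:tensor}
M*N\cong M\otimes^{\mathrm L}_{\C[\theta]}N,
\end{equation}
with the coordinates acting diagonally. The second is the exact contravariant involution $\sS=\mathrm{inv}^+\,\mathbb D$, where $\mathrm{inv}$ is the inversion. Explicitly, $\sS M$ is $\mathrm{Ext}^r_\cD(M,\cD)$, made into a left module by the anti-automorphism that fixes the $\theta_j$ and inverts the coordinates. Both operations preserve the existence of $K$-forms and commute with conjugation.

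\begin{lemma}\label{lem:conv}
\begin{enumerate}
\item $\sS\cH(\alpha;\beta)\cong\cH(\beta+1;\alpha)$, where $1$ is added to every $\beta_j$. The words of the second module arise from those of $\cH(\alpha;\beta)$ by exchanging the letters $a$ and $b$.
\item Let $\gamma=(\gamma_l)$ be a finite family with $\alpha_i-\gamma_l\notin\Z_{>0}$ for all $i,l$. Then $\cH(\alpha;\beta)*\cH(\emptyset;\gamma)\cong\cH(\alpha;\beta,\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The anti-automorphism sends $P(\theta)-qQ(\theta)$ to $-q^{-1}\big(Q(\theta-1)-qP(\theta)\big)$. For congruent parameters, $\beta_j+1$ precedes $\alpha_i$ in the new list exactly when $\alpha_i-\beta_j\ge1$. This holds exactly when $\beta_j$ precedes $\alpha_i$ in the old list.

(2) Put $C=\prod_l(\theta-\gamma_l)$. The module $\cH(\emptyset;\gamma)$ has generators $f_k$ with $f_k=C(\theta+k-1)f_{k-1}$. It is an increasing union of free $\C[\theta]$-modules of rank one, so the tensor product in \eqref{eq:tensor} is underived. The elements $e_k\otimes f_k$ satisfy the relations \eqref{eq:rel} for the pair $(P,QC)$. This gives a $\cD$-linear map from $\cH(\alpha;\beta,\gamma)$ to the convolution.

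We check that it is bijective after localization at $\theta=s$, for every $s\in\C$. If $P(s+k)=0=C(s+k'-1)$, then $k<k'$ by hypothesis. So there is a $k_0$ with $P(s+k)\ne0$ for $k>k_0$ and $C(s+k-1)\ne0$ for $k\le k_0$. In the localizations of $\cH(\alpha;\beta)$ and $\cH(\alpha;\beta,\gamma)$, the relations with $k>k_0$ simply eliminate the generators with $k>k_0$. Each $f_k$ with $k\le k_0$ is a basis of the localization of $\cH(\emptyset;\gamma)$. Hence the localized convolution is presented by the $e_k\otimes f_k$ and the relations \eqref{eq:rel} for $(P,QC)$, with $k\le k_0$. This is the presentation of the localized source.
\end{proof}

A \emph{system of words} is a family $w=(w_\lambda)_{\lambda\in\C^\times}$ in which almost all words are empty. Every system comes from some $(\alpha;\beta)$: give the $k$-th letter of $w_\lambda$ a parameter with real part in $[k,k+1)$. For a finite set $O\subset\C^\times$, let $b_O$ be the system with the word $b$ at the points of $O$ and the empty word elsewhere. Let $w\,b_O$ be obtained from $w$ by appending $b$ to the words $w_\lambda$ with $\lambda\in O$. For $\sigma\in\Aut(\C)$, define $\sigma w$ by $(\sigma w)_{\sigma\lambda}=w_\lambda$.

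\begin{proposition}\label{prop:words}
Up to isomorphism, $\cH(\alpha;\beta)$ depends only on its system of words $w$. Denoting it by $\cH(w)$, we have
\[
\cH(w\,b_O)\cong\cH(w)*\cH(b_O),\qquad \cH(w)^\sigma\cong\cH(\sigma w)\quad\text{for all }\sigma\in\Aut(\C).
\]
\end{proposition}

\begin{proof}
We use induction on the number of letters, starting from $\delta_1$. Choose $\lambda$ with $w_\lambda$ nonempty. After applying $\sS$ if necessary, $w_\lambda$ ends in $b$. Let $\gamma$ be the parameter of this last letter. By Lemma~\ref{lem:conv}(2), our module is the convolution of the module with $\gamma$ omitted and of
\[
\cH(\emptyset;\gamma)\cong\cK_{\lambda,1}\otimes\cE^{-1/q}.
\]
The latter depends only on $\lambda$. By (A), its $\sigma$-conjugate is $\cK_{\sigma\lambda,1}\otimes\cE^{-1/q}$. This proves the first and the last assertion. The formula for $w\,b_O$ is Lemma~\ref{lem:conv}(2) with the $\gamma_l$ of large real part.
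\end{proof}

The next lemma explains the reduction steps.

\begin{lemma}\label{lem:split}
If $w'$ arises from $w$ by one reduction step on $w_\lambda$ that records $k$, then $\cH(w)\cong\cH(w')\oplus\cK_{\lambda,k}$.
\end{lemma}

\begin{proof}
Since $\sS\cK_{\lambda,k}\cong\cK_{\lambda,k}$, it suffices to treat the step $a^kb^ka^k\to a^k$. Let $e^{2\pi i\gamma}=\lambda$. By Proposition~\ref{prop:words}, we may give the three blocks the parameters $\gamma$, $\gamma$ and $\gamma+1$. We give the earlier letters of $w_\lambda$ parameters in $\gamma-\Z_{>0}$, and the later ones parameters in $\gamma+1+\Z_{>0}$. Then
\[
P=P_0\,(\theta-\gamma)^k(\theta-\gamma-1)^k,\qquad Q=Q_0\,(\theta-\gamma)^k,\qquad Q_0(\gamma)\neq0 .
\]
The operator $L=P-qQ$ factors in two ways, $L=L'(\theta-\gamma)^k=(\theta-\gamma-1)^kL''$, where
\[
L'=P_0\,(\theta-\gamma-1)^k-qQ_0,\qquad L''=P_0\,(\theta-\gamma)^k-qQ_0 .
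\]
The first factorization gives a surjection $\cD/\cD L\to\cD/\cD(\theta-\gamma)^k$ with kernel $\cD/\cD L'\cong\cH(w')$. By the second, right multiplication by $L''$ defines a map $\cD/\cD(\theta-\gamma-1)^k\to\cD/\cD L$. The composite of the two maps is right multiplication by $-qQ_0(\theta)$. It is an isomorphism because $Q_0(\gamma)\neq0$, so the surjection splits.
\end{proof}

Reduce all words of $w$ in some way. Let $\bar w$ be the resulting system, and let $I_\lambda$ be the multiset recorded at $\lambda$. Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:normal}
\cH(w)\cong M:=\cH(\bar w)\oplus\bigoplus_\lambda\bigoplus_{k\in I_\lambda}\cK_{\lambda,k}.
\end{equation}

\begin{proposition}\label{prop:class}
The isomorphism class of $M$ determines $\bar w_\lambda$ and $I_\lambda$ for every $\lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: a local invariant.} Fix $s$ with $e^{2\pi is}=\lambda$, put $t=\theta-s$, and let $\cO=\C[t]_{(t)}$ and $M_s=\cO\otimes_{\C[\theta]}M$. Let $M_s^\pm$ be the smallest submodule of $M_s$ that contains, for every $x\in M$, the images of $q^{\mp k}x$ for all large $k$. We compute these submodules on each summand of $M$, which also shows that they exist.

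For $\cK_{\lambda',k}$, the localization is $\cO/t^k$ if $\lambda'=\lambda$ and zero otherwise, and both submodules vanish. For $\cH=\cH(\bar w)$, the coefficients in \eqref{eq:rel} are units of $\cO$ when $|k|$ is large. Hence $\cH_s^\pm=\cO e_{\pm k}$ for $k\gg0$. For arbitrary $k$, the relation \eqref{eq:rel} reads $t^je_{k-1}=t^ie_k$ up to a unit. Here $j$ counts the $\beta$-parameters equal to $s+k-1$, and $i$ counts the $\alpha$-parameters equal to $s+k$. The concatenation of the blocks $b^ja^i$, for increasing $k$, is $\bar w_\lambda$. Write this word as $y_1\cdots y_l$. Rescaling the $e_k$ by units and inserting intermediate generators, we present $\cH_s$ by generators $x_0,\dots,x_l$ and relations
\begin{equation}\label{eq:local}
x_i=tx_{i-1}\ \text{ if }y_i=b,\qquad x_{i-1}=tx_i\ \text{ if }y_i=a .
\end{equation}
Moreover $M_s^-=\cO x_0$ and $M_s^+=\cO x_l$.

\emph{Step 2: a lattice path.} Define $h\colon\{0,\dots,l\}\to\Z$ by $h(0)=0$, going up by one for each $b$ and down by one for each $a$. The presentation \eqref{eq:local} defines a graded $\C[t]$-module $Y$ with $\deg x_i=h(i)$, and $Y$ embeds in $\cO\otimes Y=\cH_s$. A basis of $Y_j$ is given by the components (maximal intervals) of the set $\{i: h(i)\le j\}$, and $t$ acts by inclusion of components. In particular $x_0$ and $x_l$ are not torsion.

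For $j\ge0$, let $\eta(j)$ be the minimum of $h$ on the component of $\{h\le j\}$ that contains $0$. The description of $Y$ shows that
\[
t^jM_s^-\subset t^cM_s\iff c\le j-\eta(j).
\]
Comparing terms of lowest degree, it also shows that
\[
t^jM_s^-=t^{j'}M_s^+\iff j\ge\max h\ \text{ and }\ j'=j-h(l).
\]
So $M$ determines $\eta$, $h(l)$, $\max h$ and $\min h=\eta(\max h)$. The path reaches a level $-i<0$ before the level $j+1>0$ exactly when $\eta(j)\le-i$. Therefore $M$ determines the chain of distinct intervals among the ranges $h(\{0,\dots,i\})$. Exchanging the two ends, we see that it also determines the chain of distinct ranges $h(\{i,\dots,l\})$.

\emph{Step 3: recovering the word.} Let $k_1,\dots,k_r$ be the lengths of the runs of equal letters in $\bar w_\lambda$. Since the word is reduced, no $i$ with $1<i<r$ satisfies $k_{i-1}\ge k_i\le k_{i+1}$. Hence, for some $p$,
\[
k_1<\dots<k_p\ge k_{p+1}>\dots>k_r .
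\]
Each of the runs $1,\dots,p$ enlarges the range in its own direction, and at its end the range is the span of that run. The later runs do not enlarge the range. So the first chain determines the lengths and directions of the runs $1,\dots,p$. In the same way, the second chain determines the runs $p',\dots,r$, where $p'=p+1$ if $k_p=k_{p+1}$ and $p'=p$ otherwise. Finally, $p'=p$ holds exactly when the runs $p$ and $p'$ have the same direction. Thus $\bar w_\lambda$ is determined.

Now $M_s\cong\cH_s\oplus\bigoplus_{k\in I_\lambda}\cO/t^k$, and $\cH_s$ is known from \eqref{eq:local}. The structure theorem for finitely generated $\cO$-modules then determines $I_\lambda$.
\end{proof}

It remains to construct $K$-forms. The only descent we need takes place for ordinary sheaves.

\begin{lemma}\label{lem:Kl}
Let $O=\{\lambda_1,\dots,\lambda_k\}\subset\C^\times$ satisfy $\prod_l(z-\lambda_l)\in K[z]$. Then $\cH(b_O)$ has a $K$-form.
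\end{lemma}

\begin{proof}
By Proposition~\ref{prop:words}, we have $\cH(b_O)\cong\mu_+(\cR\otimes\cE^f)$, where on $\Gm^k$ we put
\[
\cR=\cK_{\lambda_1,1}\boxtimes\dots\boxtimes\cK_{\lambda_k,1},\qquad f=-\sum_l x_l^{-1},\qquad \mu=x_1\cdots x_k .
\]
Both $f$ and $\mu$ factor through the finite map $\nu\colon\Gm^k\to\Gm^k/S_k\cong\mathbb A^{k-1}\times\Gm$. By the projection formula, $\cH(b_O)\cong\bar\mu_+(\nu_+\cR\otimes\cE^{\bar f})$. By (A) and (B), it suffices to define the solution sheaf of the regular module $\nu_+\cR$ over $K$.

The field $L=K(O)$ is finite Galois over $K$. The solution sheaf in question is $\C\otimes_L\nu_*\cF$, where $\cF$ is the rank one $L$-local system with monodromies $\lambda_1,\dots,\lambda_k$. Identify the stalk of $\cF$ at $(1,\dots,1)$ with $L$. An element $g\in\mathrm{Gal}(L/K)$ permutes $O$, and so it defines a permutation $\varrho_g$ of the coordinates. There is a unique $g$-semilinear automorphism of $\cF$ that covers $\varrho_g$ and equals $g$ on this stalk. By uniqueness, these automorphisms form a group action. Since $\nu\varrho_g=\nu$, we obtain a semilinear action of $\mathrm{Gal}(L/K)$ on $\nu_*\cF$. Its invariants form a constructible sheaf over $K$ whose extension to $L$ is $\nu_*\cF$ (see \cite[Lemma 2.13]{BHHS}).
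\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The decomposition \eqref{eq:normal} and Proposition~\ref{prop:class} show that the type is well defined, and they prove (1).

Suppose that $\SolE(\cH(w))$ is defined over $K$, and let $\sigma\in\Aut(\C/K)$. By Lemma~\ref{lem:forms}(2) and Proposition~\ref{prop:words}, we have $\cH(\sigma w)\cong\cH(w)$. By (1), $\sigma$ fixes every $\chi_\tau$. Hence $K(\alpha;\beta)\subset K$.

Conversely, let $K(\alpha;\beta)\subset K$. Choose one word of each type, and replace every $w_\lambda$ by the chosen word of its type. By (1), the module does not change, and now $\sigma w=w$ for all $\sigma\in\Aut(\C/K)$. We show by induction on the number of letters that $\cH(w)$ has a $K$-form for every such invariant system. This is clear for $\delta_1$. Otherwise, let $O$ be an orbit of $\Aut(\C/K)$ on which the words are nonempty. It is finite, so $\prod_{\lambda\in O}(z-\lambda)\in K[z]$, and all $w_\lambda$ with $\lambda\in O$ are equal. After applying $\sS$ if necessary, they end in $b$. Then $w=w'b_O$ with $w'$ invariant, and $\cH(w)\cong\cH(w')*\cH(b_O)$ has a $K$-form by induction and Lemma~\ref{lem:Kl}. Uniqueness is Lemma~\ref{lem:forms}(3).
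\end{proof}

\section{Applications}\label{sec:appl}

The type of a word determines how many letters of each kind it has. Hence $K(\alpha;\beta)$ always contains the coefficients of $\chi_\alpha$ and $\chi_\beta$. In the most familiar cases it contains nothing more.

\begin{corollary}\label{cor:irr}
Assume that $\cH(\alpha;\beta)$ is irreducible, or that all parameters have real part in $[0,1)$. Then $\SolE(\cH(\alpha;\beta))$ is defined over $K$ if and only if $\chi_\alpha,\chi_\beta\in K[z]$.
\end{corollary}

\begin{proof}
Irreducibility means that $\alpha_i-\beta_j\notin\Z$ for all $i,j$ \cite[Corollary 3.2.1]{Ka}. So in both cases $w_\lambda=a^ib^j$, where $i$ and $j$ are the multiplicities of $\lambda$ in $\chi_\alpha$ and $\chi_\beta$. These words are reduced. An automorphism of $\C$ therefore fixes all $\chi_\tau$ exactly when it fixes $\chi_\alpha$ and $\chi_\beta$.
\end{proof}

\begin{example}
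Let $\omega=e^{2\pi i/3}$.
\begin{enumerate}
\item For $\alpha=(0,\frac13,\frac23)$ and $\beta=(\frac13,\frac23)$, the reducible module $\cH(\alpha;\beta)$ has a $\Q$-form. Now take $\beta=(\frac13,-\frac13)$ instead. The polynomials $\chi_\alpha=z^3-1$ and $\chi_\beta=z^2+z+1$ are unchanged, but $w_\omega=ab$ and $w_{\bar\omega}=ba$. So $K(\alpha;\beta)=\Q(\omega)$, and there is not even a real structure.
\item For $\alpha=(\frac13,\frac13,\frac43,\frac23,\frac53,\frac53)$ and $\beta=(\frac13,\frac23)$, we get $w_\omega=aaba$ and $w_{\bar\omega}=abaa$. Both words have type $(aa,\{1\})$. So there is a $\Q$-form, although the system of words is not Galois invariant.
\end{enumerate}
\end{example}

We turn to several variables. Let $\T=\Gm^r$, with coordinates $x_j$ and $\theta_j=x_j\partial_{x_j}$. For a $\cD_\T$-module $M$, put $M(\theta)=\C(\theta)\otimes_{\C[\theta]}M$. This is a difference module, with the $x_j$ as shift operators. Following Loeser--Sabbah \cite{LS1,LS2}, an \emph{irreducible hypergeometric module} on $\T$ is an irreducible holonomic module $M$ with $\dim_{\C(\theta)}M(\theta)=1$. We recall their classification in the form we need.

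Let $U$ be a set of representatives, up to sign, of the primitive vectors in $\Z^r$. Let $c\in\T$, and let $\nu\colon U\times\C^\times\to\Z$ have finite support. For $u\in U$, let $\cH_u$ be the module on $\Gm$ whose word at $\lambda$ is $a^{\nu(u,\lambda)}$ or $b^{-\nu(u,\lambda)}$, according to the sign of $\nu(u,\lambda)$. Let $i_u\colon\Gm\to\T$ be the embedding $q\mapsto q^u$. Define
\[
C(c,\nu)=\delta_c*i_{u_1+}\cH_{u_1}*\dots*i_{u_k+}\cH_{u_k},
\]
where $u_1,\dots,u_k$ are the vectors occurring in the support of $\nu$. By \eqref{eq:local}, each $\cH_u$ is flat of rank one over the polynomial ring in $q\partial_q$. The module $i_{u+}\cH_u$ is its base change to $\C[\theta]$ along $q\partial_q\mapsto\langle u,\theta\rangle$. By \eqref{eq:tensor}, $C(c,\nu)$ is therefore a holonomic module which is flat of rank one over $\C[\theta]$. Its difference module is that of the product
\[
c^{-\theta}\prod_{u\in U}\ \prod_{\gamma\bmod\Z}\Gamma\big(\langle u,\theta\rangle+1-\gamma\big)^{-\nu(u,e^{2\pi i\gamma})}.
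\]
The Ore--Sato theorem (see \cite[\S1.1]{LS1}) states that $(c,\nu)\mapsto C(c,\nu)(\theta)$ is an isomorphism onto the group of isomorphism classes of rank one difference modules over $\C(\theta)$.

Any two nonzero submodules of $C(c,\nu)(\theta)$ meet nontrivially. Hence $C(c,\nu)$ has a unique irreducible submodule $\cH(c,\nu)$, and the quotient is $\C[\theta]$-torsion. An irreducible hypergeometric module $M$ is torsion free, so it embeds in $M(\theta)$. It follows that $M$ is isomorphic to exactly one $\cH(c,\nu)$.

\begin{theorem}\label{thm:multi}
The enhanced ind-sheaf $\SolE(\cH(c,\nu))$ is defined over a subfield $K\subset\C$ if and only if
\[
\prod_{\lambda\in\C^\times}(z-\lambda)^{\nu(u,\lambda)}\in K(z)\qquad\text{for every }u\in U.
\]
In this case $\cH(c,\nu)$ has a $K$-form, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
We first compute $(\sS M)(\theta)$ for a holonomic module $M$. The ring $\cD(\theta)=\C(\theta)\otimes_{\C[\theta]}\cD_\T$ is an Ore localization of $\cD_\T$, and such a localization commutes with $\mathrm{Ext}^r(M,\cdot)$. Thus $M(\theta)=0$ implies $(\sS M)(\theta)=0$. Suppose instead that $M(\theta)$ has a basis consisting of one element $e$, with $x_je=f_je$. The Koszul complex of the commuting elements $f_j^{-1}x_j-1$ is a free resolution of $M(\theta)$. It shows that $(\sS M)(\theta)$ has a basis $e^*$ with $x_je^*=f_j^{-1}e^*$. So $\sS$ inverts the class of a rank one difference module.

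Put $C'(c,\nu)=\sS C(c^{-1},-\nu)$. By what we have just seen, this module maps onto $\sS\cH(c^{-1},-\nu)\cong\cH(c,\nu)$ with torsion kernel. Since $C(c,\nu)$ is torsion free, there are nonzero morphisms $C'(c,\nu)\to C(c,\nu)$, and all of them have image $\cH(c,\nu)$.

If the condition of the theorem holds, the modules $\cH_u$ for $\nu$ and for $-\nu$ have $K$-forms by Theorem~\ref{thm:main}. Hence so do $C(c,\nu)$ and $C'(c,\nu)$. By Lemma~\ref{lem:forms}(1), there is a nonzero morphism between these forms. Lemma~\ref{lem:forms}(4) then provides a $K$-form of $\cH(c,\nu)$, which is unique by Lemma~\ref{lem:forms}(3).

Conversely, for $\sigma\in\Aut(\C)$ define $(\sigma\nu)(u,\sigma\lambda)=\nu(u,\lambda)$. Proposition~\ref{prop:words} gives $C(c,\nu)^\sigma\cong C(c,\sigma\nu)$, and likewise for $C'$. By Lemma~\ref{lem:forms}(4), we get $\cH(c,\nu)^\sigma\cong\cH(c,\sigma\nu)$. If the enhanced solutions are defined over $K$, then Lemma~\ref{lem:forms}(2) yields $\sigma\nu=\nu$ for all $\sigma\in\Aut(\C/K)$. This is the stated condition.
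\end{proof}

\section{Consequences for Stokes matrices}\label{sec:Stokes}

Let $d=n-m>0$. We use the coordinate $x=(-1)^dq$ and label directions on the universal cover by $\vartheta=\frac1{2\pi}\arg x\in\R$. Let $V$ be the $n$-dimensional space of solutions on this cover, with monodromy $T$. The exponential factors at infinity are
\[
\varphi_k=-d\,e^{2\pi ik/d}x^{1/d}\qquad(k\bmod d),
\]
each with multiplicity one, together with $0$ with multiplicity $m$. The formal monodromy on the part belonging to $0$ has characteristic polynomial $\chi_\beta$, because the formal exponents of that part are the $\beta_j$.

The Stokes filtration at $\vartheta$ consists of the spaces $V_{\le\varphi}$ of solutions $y$ such that $e^{-\varphi}y$ has moderate growth near the direction $\vartheta$ (see \cite[Chapter IV]{Ma}). We call a basis $(y_i)$ of $V$ \emph{adapted} at $\vartheta$ if $y_i\in V_{\le\psi_i}$, where $\psi_1,\dots,\psi_n$ lists the exponential factors with multiplicity. By a dimension count, such a basis splits the Stokes filtration.

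\begin{definition}\label{def:ring}
The monodromy and Stokes data are \emph{defined over} a subring $R\subset\C$ if there is a free $R$-submodule $V_R\subset V$ with $\C\otimes_RV_R=V$ and $TV_R=V_R$, which has an adapted basis at every $\vartheta$.
\end{definition}

This condition has the expected meaning in terms of matrices.

\begin{lemma}\label{lem:matrices}
In the situation of Definition~\ref{def:ring}, the monodromy, the formal monodromy and the Stokes matrices are represented by elements of $\mathrm{GL}_n(R)$.
\end{lemma}

\begin{proof}
Two bases of $V_R$ adapted at the same direction differ by a block triangular matrix whose diagonal blocks are invertible over $R$. So the graded pieces are local systems of free $R$-modules, which settles the formal monodromy.

The Stokes matrices compare splittings over sectors of opening $\pi$ in the variable $x^{1/d}$. Thus it suffices to find a basis of $V_R$ adapted on all of an interval $[\vartheta_0,\vartheta_0+d/2]$ whose endpoints are not Stokes directions. On this interval, every pair of distinct exponential factors changes its order exactly once. Suppose that the basis $y$ is adapted on $[\vartheta_0,\vartheta_1)$, where $\vartheta_1$ is a Stokes direction, and that $y'$ is adapted near $\vartheta_1$. After a block diagonal change of $y'$, we have $y'=yg$, where $g\in\mathrm{GL}_n(R)$ is block unipotent for the order just before $\vartheta_1$. The pairs whose order has not changed since $\vartheta_0$ form a transitive relation, and so do the remaining pairs. Hence $g=g_1g_2$ over $R$, with $g_1$ and $g_2$ unipotent and supported on the first and on the second set of pairs respectively. The basis $yg_1=y'g_2^{-1}$ is adapted both on $[\vartheta_0,\vartheta_1)$ and near $\vartheta_1$. Finitely many such steps finish the proof.
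\end{proof}

We now construct $V_R$ explicitly, for arbitrary parameters. Let $\Sigma_k$ be the strip $k\le\re s<k+1$, which $z=e^{2\pi is}$ maps bijectively onto $\C^\times$. Put
\[
A_k=\prod_{\alpha_i\in\Sigma_k}(z-e^{2\pi i\alpha_i}),\qquad
B_k=\prod_{\beta_j+1\in\Sigma_k}(z-e^{2\pi i\beta_j}),\qquad
\Pi_k=\prod_{l\le k}\frac{B_l}{A_l}.
\]

\begin{proposition}\label{prop:model}
Suppose that all $A_k$ and $B_k$ lie in $R[z]$ and have constant term in $R^\times$. Then the monodromy and Stokes data of $\cH(\alpha;\beta)$ are defined over $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: the lattice.} Let $\Lambda=R[z^{\pm1}]$ and $F=\Lambda[(\chi_\alpha\chi_\beta)^{-1}]$. Consider the sequences $r=(r_k)_{k\in\Z}$ in $F/\Lambda$ with
\begin{equation}\label{eq:rec}
A_kr_k=B_kr_{k-1}\qquad(k\in\Z).
\end{equation}
They are constant for $k\gg0$ and for $k\ll0$, with values $r_{+\infty}$ and $r_{-\infty}$. Let $V_R$ be the module of those with $r_{-\infty}=0$, and $V'_R$ the module of those with $r_{+\infty}=0$. Multiplication by $A_k$ on $F/\Lambda$ is surjective, and its kernel is isomorphic to the free $R$-module $\Lambda/A_k\Lambda$. The same holds for $B_k$. Hence $V_R$ and $V'_R$ are free of ranks $n$ and $m$, their formation commutes with extension of $R$, and $z$ has characteristic polynomial $\chi_\alpha$ on $V_R$.

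The function $G(s)=\prod_i\Gamma(\alpha_i-s)\big/\prod_j\Gamma(\beta_j+1-s)$ satisfies $P(s)G(s)=(-1)^dQ(s-1)G(s-1)$. The quotient $G_k=G/\Pi_k(z)$ has neither zeros nor poles on $\Sigma_k$. For $r\in V_\C$, put
\[
y_r(x)=\sum_k\sum_{s\in\Sigma_k}\Res\big(G_k(s)\,r_k(z)\,x^s\,ds\big).
\]
For $s\in\Sigma_k$ we have
\[
P(s)G_k(s)r_k-(-1)^dQ(s-1)G_{k-1}(s-1)r_{k-1}=\frac{P(s)G_k(s)}{A_k(z)}\,(A_kr_k-B_kr_{k-1}),
\]
and the fraction is holomorphic there. So \eqref{eq:rec} implies that $y_r$ is a formal solution at $0$. It converges because $0$ is a regular singularity. The map $r\mapsto y_r$ is injective, since the functions $x^s(\log x)^j$ are linearly independent. It therefore identifies $V_\C$ with $V$, and multiplication by $z$ with $T$.

\emph{Step 2: the exponential solutions.} For $g\in F$, the sequence $[g]=(g\Pi_k)_k$ satisfies \eqref{eq:rec}. It represents the principal parts of $G(s)g(z)$, and $[g]_{-\infty}=g$, $[g]_{+\infty}=g\chi_\beta/\chi_\alpha$. In particular, $v_k=[z^k]=T^kv_0$ lies in $V_R$. Up to sign, $v_0$ is the Meijer function $G^{n,0}_{m,n}$ with upper parameters $\beta_j+1$ and lower parameters $\alpha_i$. By the classical expansion of Barnes and Meijer \cite[\S5.7]{Lu}, which holds for all parameters, $v_0\exp(dx^{1/d})$ has moderate growth on closed subsectors of $|\arg x|<(d+\frac12)\pi$. Hence
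\begin{equation}\label{eq:vk}
v_k\in V_{\le\varphi_k}\qquad\text{for }|\vartheta+k|<\tfrac d2+\tfrac14 .
\end{equation}

\emph{Step 3: the moderate solutions.} An element $f\in F$ has Laurent expansions $\sum f_i^0z^i$ at $0$ and $\sum f_i^\infty z^i$ at $\infty$, with coefficients in $R$. The number $\ell_j(f)=f^\infty_{-j}-f^0_{-j}$ depends only on the class of $f$ modulo $\Lambda$. This class has a unique representative that is $O(z^{1-j})$ at $0$ and $O(z^{-j})$ at $\infty$, namely
\[
f-\sum_{i\le-j}f^0_iz^i-\sum_{i>-j}f_i^\infty z^i .
\]
We call it the $j$-th representative. It is $O(z^{-j-d})$ at $\infty$ exactly when $\ell_j,\dots,\ell_{j+d-1}$ vanish on $f$. For $r\in V_R$ put $\ell_j(r)=\ell_j(r_{+\infty})$, and let $W_j\subset V_R$ be the common kernel of $\ell_j,\dots,\ell_{j+d-1}$.

For $\rho\in V'_R$, let $g$ be the $j$-th representative of $\rho_{-\infty}$, and put $\iota_j(\rho)=[g]-\rho$. The function $\chi_\beta/\chi_\alpha$ is nonzero and finite at $0$, and it vanishes to order $d$ at $\infty$. So $\iota_j$ maps $V'_R$ into $W_j$. It is bijective: its inverse sends $r$ to $[f\chi_\alpha/\chi_\beta]-r$, where $f$ is the $j$-th representative of $r_{+\infty}$. Thus $W_j$ is free of rank $m$.

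Let $r=\iota_j(\rho)$. Choose $c$ large, and not congruent modulo $\Z$ to the real part of a parameter. By Stirling's formula, on the line $\re s=c$ we have, for some $N$,
\[
|G(s)x^s|=O\big((1+|s|)^N\,|x|^c\,|z|^{\vartheta}\min(|z|,|z|^{-1})^{d/4}\big).
\]
So the integral in the formula
\begin{equation}\label{eq:MB}
y_r(x)=\sum_k\ \sum_{s\in\Sigma_k,\ \re s<c}\Res\big(G_k\,r_k\,x^s\,ds\big)-\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}G(s)\,g(z)\,x^s\,ds
\end{equation}
converges for $j-1-\frac d4<\vartheta<j+\frac d4$, and it is $O(|x|^c)$ on closed subsectors. To prove \eqref{eq:MB} for small $|x|$, move the line to the right by integer steps. The remainder tends to zero, because $g(z)$ is periodic and $G(s+1)/G(s)$ is bounded for $\re s\ge c$. Analytic continuation gives the formula on the whole sector. The sum in \eqref{eq:MB} is finite, so
\begin{equation}\label{eq:Wj}
W_j\subset V_{\le0}\qquad\text{for }j-1\le\vartheta\le j .
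\end{equation}

\emph{Step 4: adapted bases.} We have $\ell_j(v_k)=h_{j+k}$ with $h_i=\ell_i(\chi_\beta/\chi_\alpha)$, and
\[
h_0=-\chi_\beta(0)/\chi_\alpha(0)\in R^\times,\qquad h_1=\dots=h_{d-1}=0,\qquad h_d=1 .
\]
Given $\vartheta$, put $j=\lceil\vartheta\rceil$, $k=\lceil-\vartheta-\frac d2\rceil$ and $e=1-j-k$. From $-\frac d2\le j+k<2-\frac d2$ we get $0\le e\le d$. Consider the matrix
\[
\big(\ell_{j+i}(v_{k+i'})\big)_{0\le i,i'<d}=(h_{1-e+i+i'})_{0\le i,i'<d}.
\]
Its entries vanish unless $i+i'\le e-1$ or $i+i'\ge d+e-1$. So it is block diagonal, with two antitriangular blocks of sizes $e$ and $d-e$, whose antidiagonal entries are $h_0$ and $h_d$. Its determinant is the unit $\pm h_0^{\,e}$. Therefore
\begin{equation}\label{eq:basis}
V_R=Rv_k\oplus\dots\oplus Rv_{k+d-1}\oplus W_j .
\end{equation}
By \eqref{eq:vk} and \eqref{eq:Wj}, this decomposition gives a basis of $V_R$ adapted at $\vartheta$.
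\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Suppose that the three conditions hold. If the module is irreducible, we may take all parameters in $\Sigma_0$ by Proposition~\ref{prop:words}. Then $A_0=\chi_\alpha$ and $B_1=\chi_\beta$, and Proposition~\ref{prop:model} applies. Now let $R$ be integrally closed. As in the proof of Theorem~\ref{thm:main}, we may assume that $w$ is invariant under $\Aut(\C/K)$. Give the $k$-th letter of each word a parameter in $\Sigma_k$. Then the $A_k$ and $B_k$ are monic divisors in $K[z]$ of $\chi_\alpha$ and $\chi_\beta$. Hence they lie in $R[z]$ and have constant term in $R^\times$, and Proposition~\ref{prop:model} applies again.

Conversely, suppose that the data are defined over $R$. The polynomials $\chi_\alpha$ and $\chi_\beta$ are the characteristic polynomials of $T$ and of a block of the formal monodromy. By Lemma~\ref{lem:matrices}, they lie in $R[z]$ and have constant term in $R^\times$. Let $\sigma\in\Aut(\C/K)$. Replace each parameter $\gamma$ by the number $\gamma'$ in the same strip with $e^{2\pi i\gamma'}=\sigma(e^{2\pi i\gamma})$. This changes $w$ into $\sigma w$, and it applies $\sigma$ to the coefficients of $A_k$ and $B_k$. By \eqref{eq:basis}, used with $\C$ in place of $R$, the Stokes filtered local system of $\cH(\sigma w)$ is the $\sigma$-conjugate of that of $\cH(w)$. The latter is defined over $K$, so the two are isomorphic. The Deligne--Malgrange correspondence \cite[Chapter IV]{Ma} gives $\cH(\sigma w)\cong\cH(w)$. By Theorem~\ref{thm:main}(1), $\sigma$ fixes every $\chi_\tau$, and so $K(\alpha;\beta)\subset K$.
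\end{proof}

\begin{remark}\label{rem:normal}
Take $R=\Z[2i]$, $\alpha=(\frac14,\frac14,\frac54,\frac94)$ and $\beta=(\frac14,\frac54)$. Then $K(\alpha;\beta)=\Q(i)$, $\chi_\beta=z^2-2iz-1$ and $\chi_\alpha=\chi_\beta^2$, so the three conditions of Theorem~\ref{thm:ring} hold. The only nonempty word is $aababa$, of type $(aa,\{1,1\})$. By \eqref{eq:normal}, the module is $\cH(\frac14,\frac14;\emptyset)\oplus\cK_{i,1}^{\oplus2}$. Its formal monodromy on the part belonging to the factor $0$ is the scalar $i\notin R$. So the theorem does not extend to reducible modules over arbitrary rings.
\end{remark}

\end{document}
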